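\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cc}{\mathrm{c}}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title{Low-lying eigenvalues of the Anderson model via the effective potential in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the $n$-th Dirichlet eigenvalue $\lambda_n$ of the Anderson model on a cube of side $L$, in $\R^d$ or $\Z^d$, with the $n$-th local minimum $W_n$ of its effective potential. For a class of distributions that includes the Bernoulli and uniform ones, we show that $\lambda_n/W_n\to\mu_d/(2d)$ almost surely, uniformly for $n=o(L^d)$, where $\mu_d$ is the first Dirichlet eigenvalue of the unit ball. The discrete case $n=1$ is a conjecture of S\'anchez-Mendoza. For an arbitrary distribution whose support has minimum $0$, we determine the asymptotics of both $\lambda_n$ and $W_n$. It follows that every number in $[1,\mu_d/(2d)]$ occurs as the limit, and that the limit need not exist. We also find the sharp threshold for the strength of the disorder.
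\end{abstract}

\tableofcontents

\section{Introduction}

The landscape theory of Filoche and Mayboroda \cite{FM} studies a positive elliptic operator $H$ through the function $u=H^{-1}1$ and its reciprocal, the effective potential. Let $H=-\Delta+V$ on a large $d$-dimensional domain, with $V\ge0$ random. Arnold, David, Filoche, Jerison and Mayboroda \cite{ADFJM} found numerically that
\begin{equation}\label{eq:obs}
\frac{\lambda_n}{W_n}\approx 1+\frac d4
\end{equation}
near the bottom of the spectrum. Here $\lambda_n$ is the $n$-th eigenvalue and $W_n$ is the $n$-th lowest local minimum of $1/u$.

Chenn, Wang and Zhang \cite{CWZ} proved that $\lambda_1/W_1\to\pi^2/8$ on a growing interval, for piecewise constant potentials whose distribution has an atom at $0$. For excited states they gave heuristic and numerical evidence. S\'anchez-Mendoza \cite[Conjecture 1]{SM} then conjectured that on growing cubes of $\Z^d$,
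\begin{equation}\label{eq:conj}
\frac{\lambda_1}{W_1}\longrightarrow\frac{\mu_d}{2d}\qquad\text{almost surely},
\end{equation}
whenever the distribution function has an atom at $0$ or vanishes there like a power. Here $\mu_d$ is the first Dirichlet eigenvalue of the unit ball of $\R^d$. He proved \eqref{eq:conj} for $d=1$, and the lower bound for the $\liminf$ in all dimensions.

In this paper we prove \eqref{eq:conj} in every dimension, for the discrete and the continuous model, and we extend it to all $n=o(L^d)$ on a cube of side $L$. This is a consequence of a formula for $\lambda_n$ and $W_n$ that needs no regularity or moment assumption on the distribution. The formula also shows that \eqref{eq:obs} cannot hold for all distributions, whatever constant is put on the right.

We now recall some related work. For every nonnegative potential in the continuum, Vogt \cite{Vogt} proved
\begin{equation}\label{eq:Vogt}
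1\le\lambda_1\sup u\le 1+d/8+c\sqrt d ,
\end{equation}
with an absolute constant $c$. Shou, Wang and Zhang \cite{SWZ} proved bounds of this type on graphs and obtained the limit $\pi^2/8$ for a one-dimensional hopping model. The unpublished report \cite{Piernot} considers extensions of \cite{CWZ} to several eigenvalues and to higher dimensions. The landscape law \cite{DFM} compares the eigenvalue counting function with a counting function for $1/u$, up to constant factors in the energy.

The eigenvalues on their own belong to the classical theory of Lifshitz tails. Sharp asymptotics are known for Poisson traps \cite{DV,Sz} and for lattice potentials with regularly varying tails \cite{BK,SM}. The critical disorder scale $(\log L)^{-2/d}$ was found for Poisson potentials by Merkl and W\"uthrich \cite{MW}. Our proof uses the scheme of that theory: localize, coarse-grain, symmetrize. The new part is to carry it out with sharp constants for $u$ and its local maxima, uniformly in the index and the coupling, and for all distributions.

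The letters $c,C$ denote positive constants that may change from line to line. We write $B(x,a)$ for an open ball, $B_a=B(0,a)$, and $f\sim g$ if $f/g\to1$.

Section \ref{sec:results} contains the statements and Section \ref{sec:proof} the proofs.

\section{Main results}\label{sec:results}

Let $\Box_j=j+[0,1)^d$, $j\in\Z^d$, be the unit cells, and let
\[
V_\om=\sum_{j\in\Z^d}\om_j1_{\Box_j},
\]
where the $\om_j$ are independent copies of a random variable $\om\ge0$. Our standing assumption is
\begin{equation}\label{eq:A}
\P(\om=0)<1\qquad\text{and}\qquad I(t):=-\log\P(\om\le t)<\infty\quad\text{for all }t>0 .
\end{equation}
For each $L\in\N$ fix an open cube $\Omega$ of side $L$ with integer vertices and $0\in\overline\Omega$, for example $(0,L)^d$. For $k>0$ we consider
\[
H=-\Delta+kV_\om\quad\text{on }\Omega,\quad\text{with Dirichlet boundary conditions.}
\]
In the \emph{continuous} setting $H$ acts on $L^2(\Omega)$. In the \emph{discrete} setting it acts on functions on the centers of the cells of $\Omega$, and $\Delta f(x)=\sum_{|y-x|=1}(f(y)-f(x))$. All results hold in both settings.

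Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $H$, and let $u=H^{-1}1$. For each cell that contains a local minimum of $1/u$, record the infimum of $1/u$ over the local minima in that cell. Let $W_1\le W_2\le\cdots$ be the resulting list, so that $W_1=\min\frac1u$. Counting each cell once is discussed in Remark \ref{rem:cells}.

We let the coupling $k=k(L)$ and the number of levels $N=N(L)$ be deterministic sequences such that
\begin{equation}\label{eq:B}
1\le N=o(L^d),\qquad\text{and $k$ is bounded if }\P(\om=0)=0 .
\end{equation}
Put
\[
s_n=\log(L^d/n),\qquad \sigma_n=k^{d/2}s_n .
\]

\begin{theorem}\label{thm:1}
Assume \eqref{eq:A} and \eqref{eq:B}. Suppose that $I(ct)/I(t)\to1$ as $t\downarrow0$ for every $c>0$, and that $\sigma_N\to\infty$. Then with probability one,
\begin{equation}\label{eq:main}
\lim_{L\to\infty}\ \max_{1\le n\le N}\left|\frac{\lambda_n}{W_n}-\frac{\mu_d}{2d}\right|=0 .
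\end{equation}
In particular, \eqref{eq:main} holds for every fixed $k>0$ and every $N=o(L^d)$.
\end{theorem}

The hypothesis on $I$ holds if $\om$ has an atom at $0$, and also if $\P(\om\le t)\sim ct^\eta$ with $\eta>0$. So Theorem \ref{thm:1} contains the conjecture \eqref{eq:conj}. For $d=1,2,3$ the constant is $\pi^2/8$, $1.4457\ldots$ and $\pi^2/6$. For $d=N=1$ the condition on the coupling reads $k(\log L)^2\to\infty$, whereas \cite[Theorem 1]{CWZ} requires $k\ge c(\log L)^{\alpha-1}$ for some $\alpha>0$.

When there is an atom, both sequences have a simple description.

\begin{corollary}\label{cor:atom}
Suppose $p_0=\P(\om=0)\in(0,1)$, $N=o(L^d)$ and $\sigma_N\to\infty$. Define $\varrho_n$ by $|B_{\varrho_n}|\log(1/p_0)=s_n$. With probability one, $\lambda_n\sim\mu_d\varrho_n^{-2}$ and $W_n\sim2d\varrho_n^{-2}$, uniformly for $n\le N$.
\end{corollary}

For a general distribution, the empty ball is replaced by an optimal well. Let
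\[
J(t)=\sup_{\beta\ge0}\big(-\beta t-\log\E e^{-\beta\om}\big),\qquad t\ge0,
\]
be the Cram\'er function of the lower tail of $\om$. A \emph{profile} is a pair $(B_a,U)$, where $U\ge0$ is a bounded nondecreasing function of $|x|$ on $B_a$. Its \emph{cost} is $\int_{B_a}J(U)\,dx$. Let $\lambda^\cc(B_a,U)$ be the first Dirichlet eigenvalue of the continuous operator $-\Delta+U$ on $B_a$, and let $w^\cc(B_a,U)$ be the minimum of its effective potential. For $\sigma>0$ define
\[
\Lambda(\sigma)=\inf\lambda^\cc(B_a,U),\qquad \cW(\sigma)=\inf w^\cc(B_a,U),
\]
both infima being over all profiles of cost at most $\sigma$.

\begin{theorem}[Arbitrary distributions]\label{thm:2}
Assume \eqref{eq:A}, \eqref{eq:B} and $\liminf_{L\to\infty}\sigma_N>0$. With probability one,
\[
\lambda_n\sim k\Lambda(\sigma_n)\qquad\text{and}\qquad W_n\sim k\cW(\sigma_n)
\]
as $L\to\infty$, uniformly for $1\le n\le N$.
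\end{theorem}

Thus \eqref{eq:obs} is governed by the deterministic function $\Lambda/\cW$. Its behavior at infinity depends on the distribution.

\begin{theorem}\label{thm:3}
There is a continuous function $\Gamma_d:[0,\infty]\to[1,\infty)$, given by \eqref{eq:Gamma} below, with $\Gamma_d(0)=\mu_d/(2d)$, $\Gamma_d(\infty)=1$ and the following property. Assume \eqref{eq:A}, \eqref{eq:B} and $\sigma_N\to\infty$. Suppose that for some $p\in[0,\infty]$,
\begin{equation}\label{eq:RV}
\lim_{t\downarrow0}I(ct)/I(t)=c^{-p}\qquad\text{for all }c>1 .
\end{equation}
Then with probability one, $\lambda_n/W_n\to\Gamma_d(p)$ uniformly for $n\le N$.

On the other hand, there is a bounded $\om$ satisfying \eqref{eq:A} such that for $k=1$, with probability one,
\begin{equation}\label{eq:osc}
\liminf_{L\to\infty}\frac{\lambda_1}{W_1}=1,\qquad \limsup_{L\to\infty}\frac{\lambda_1}{W_1}\ge\frac{\mu_d}{2d}>1 .
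\end{equation}
\end{theorem}

Every $p$ occurs; for $0<p<\infty$ take $\P(\om\le t)=\exp(-t^{-p})$. Hence every number in $[1,\mu_d/(2d)]$ is the almost sure limit of $\lambda_n/W_n$ for some distribution, at fixed coupling.

The last theorem shows that the condition $\sigma_N\to\infty$ in Theorem \ref{thm:1} cannot be replaced by a positive lower bound.

\begin{theorem}[Weak disorder]\label{thm:4}
Assume \eqref{eq:A} and $\E\om<\infty$. Suppose that $kL^2\to\infty$ and $k^{d/2}\log(L^d)\to\sigma\in[0,\infty)$. With probability one, $\lambda_1/W_1$ tends to $\Lambda(\sigma)/\cW(\sigma)$ if $\sigma>0$, and to $1$ if $\sigma=0$. Moreover, $\Lambda(\sigma)/\cW(\sigma)\to1$ as $\sigma\downarrow0$.
\end{theorem}

For $d=1$ and bounded $\om$, the limit $1$ was obtained in \cite[Theorem 4]{CWZ} under the stronger restriction $k=O(L^{\beta-2})$ with $\beta<1/4$.

\begin{remark}\label{rem:cells}
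In the discrete setting, $(W_n)$ is the list of all local minima. The same is true in the continuum for $d=1$, since $u'$ has at most one zero in a cell unless it vanishes on the whole cell.

In the continuum with $d\ge2$, one may instead count all local minima separately. The $n$-th one then lies between $W_1$ and $W_n$. By Theorem \ref{thm:2} and Lemma \ref{lem:Xi}(b), $W_n\sim W_1$ when $\log n=o(\log L)$, so in this range the convention does not matter. For larger $n$ we do need it, because we do not bound the number of local minima inside one cell.
\end{remark}

\section{Proof of the main results}\label{sec:proof}

\subsection{Preliminaries for the landscape function}

Let $X$ be the Markov process with generator $\Delta$. It is a Brownian motion in the continuous setting, and a continuous-time random walk on the cell centers in the discrete one. In the discrete setting, points $x$ always range over cell centers. For an open set $D$ with exit time $\tau_D$ and a locally bounded potential $V\ge0$, put
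\[
v_{D,V}(t,x)=\mathbf E_x\Big[e^{-\int_0^tV(X_\tau)d\tau};\ t<\tau_D\Big],\qquad u_{D,V}(x)=\int_0^\infty v_{D,V}(t,x)\,dt .
\]
By the Feynman--Kac formula, $u_{D,V}$ is the landscape function of $-\Delta+V$ on $D$. Let $\lambda(D,V)$ be the bottom of the Dirichlet spectrum, and let $w(D,V)=1/\sup u_{D,V}$.

We treat these two energies together. The letter $\xi$ stands for $\lambda$ or $w$. Correspondingly, $\Xi$ stands for $\Lambda$ or $\cW$, and $\xi_n$ for $\lambda_n$ or $W_n$. A superscript $\cc$ means that the continuous setting is used, whichever setting $H$ belongs to.

Both energies increase with $V$ and decrease with $D$. We also have
\begin{gather}
e^{-t\lambda}\le\sup_xv(t,x),\qquad \inf V\le w\le\lambda,\qquad \xi(D,V+\delta)\le\xi(D,V)+\delta,\label{eq:basic}\\
\xi^\cc\big(D/c,\,c^2V(c\,\cdot)\big)=c^2\xi^\cc(D,V),\qquad \lambda^\cc(B_a,0)=\frac{\mu_d}{a^2},\qquad w^\cc(B_a,0)=\frac{2d}{a^2}.\label{eq:scale}
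\end{gather}
Indeed, the $L^2$ norm of a symmetric operator is at most its $L^\infty$ norm, which gives the first inequality and $w\le\lambda$. The resolvent identity gives $u_{D,V}\le u_{D,V+\delta}(1+\delta\sup u_{D,V})$, which is the last inequality of \eqref{eq:basic} for $w$. In both settings the free heat kernel satisfies
\begin{equation}\label{eq:heat}
p_t\le Ct^{-d/2},\qquad \|p_t(\cdot+z)-p_t\|_1\le C|z|t^{-1/2}.
\end{equation}
The second bound holds because $p_t$ is a product of unimodal one-dimensional kernels.

The first lemma localizes the landscape function.

\begin{lemma}\label{lem:loc}
If $D$ is bounded and $\rho\ge1$, then
\[
u_{D,V}(x)\le u_{B(x,\rho),V}(x)\Big(1+\frac{2d}{\rho^2}\sup_{B(x,2\rho)}u_{D,V}\Big).
\]
\end{lemma}

\begin{proof}
Let $\tau$ be the exit time from $B=B(x,\rho)$, and let $K_t=\exp(-\int_0^tV(X))$. The strong Markov property gives
\[
u_{D,V}(x)\le u_{B,V}(x)+\mathbf E_x[K_\tau]\sup_{B(x,2\rho)}u_{D,V}.
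\]
In both settings $\Delta_y|y-x|^2=2d$. By Dynkin's formula,
\[
\rho^2\,\mathbf E_x[K_\tau]\le\mathbf E_x\big[K_\tau|X_\tau-x|^2\big]\le 2d\,\mathbf E_x\int_0^\tau K_t\,dt=2d\,u_{B,V}(x).\qedhere
\]
\end{proof}

Next we show that both energies are controlled by $v$ on a bounded range of diffusive times. The estimate \eqref{eq:semi} in the proof is a version of the semigroup bound of \cite[Chapter 3, Theorem 1.2]{Sz}, which was adapted to the lattice in \cite{SM}.

\begin{lemma}\label{lem:stab}
For every $\eps\in(0,1)$ there are $T,\eta>0$ with the following property. Consider two pairs $(D,V)$ and $(D',V')$, each in either setting, and let $r\ge1$. Suppose that for each $x$ there is $x'$ such that
\[
v_{D,V}(t,x)\le v_{D',V'}(t,x')+\eta\qquad\text{for all }t\le Tr^2 .
\]
If $\xi(D,V)\le r^{-2}$, then $\xi(D',V')\le(1+\eps)r^{-2}$.
\end{lemma}

\begin{proof}
Suppose that $\xi(D',V')>(1+\eps)r^{-2}$. Then $\lambda(D',V')>(1+\eps)r^{-2}$ by \eqref{eq:basic}. Let $t_0=Tr^2$ with $T\ge1$.

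Each coordinate of $X$ satisfies $\mathbf E_xe^{\pm(X^i_t-x^i)/r}\le e^{2t/r^2}$. So $X_{t_0}$ lies outside the cube $\{|y-x|_\infty\le4Tr\}$ with probability at most $2de^{-2T}$. The indicator of this cube has $L^2$ norm at most $C(Tr)^{d/2}$. By \eqref{eq:heat}, the semigroup of $(D',V')$ at time $r^2$ maps $L^2$ to $L^\infty$ with norm at most $Cr^{-d/2}$. Therefore
\begin{equation}\label{eq:semi}
\sup_xv_{D',V'}(t_0,x)\le2de^{-2T}+CT^{d/2}e^{-(1+\eps)(T-1)} .
\end{equation}
Choose $T$ so that the right side is at most $\eta:=\eps e^{-T}/8$. Then $\sup_xv_{D,V}(t_0,x)\le2\eta<e^{-T}$, and \eqref{eq:basic} gives $\lambda(D,V)>r^{-2}$.

If $\xi=w$, the Markov property at time $t_0$ gives
\[
\sup u_{D,V}\le\frac{\sup u_{D',V'}+\eta Tr^2}{1-2\eta}\le\frac{1-\eps/2+\eps/8}{1-\eps/4}\,r^2<r^2 .
\]
In both cases $\xi(D,V)>r^{-2}$, contrary to the hypothesis.
\end{proof}

For $\ell\in\N$, an \emph{$\ell$-block} is a cube $Q=\ell j+[0,\ell)^d$ with $j\in\Z^d$. The next lemma replaces a potential by its block averages, and it also passes between the two settings.

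\begin{lemma}\label{lem:avg}
Fix $A,\gamma>0$, $\eps\in(0,1)$ and $\ell\in\N$. The following holds for all sufficiently large $r$. Let $D'$ be the interior of a finite union of $\ell$-blocks, and suppose it contains the $\gamma r$-neighborhood of an open set $D$. Let $V,U:D'\to[0,Ar^{-2}]$ have the same mean on each of these blocks, with $V$ constant on cells. Then
\begin{align*}
\xi(D,V)\le r^{-2}\quad&\Longrightarrow\quad\xi^\cc(D',U)\le(1+\eps)r^{-2},\\
\xi^\cc(D,U)\le r^{-2}\quad&\Longrightarrow\quad\xi(D',V)\le(1+\eps)r^{-2}.
\end{align*}
\end{lemma}

\begin{proof}
Take $T,\eta$ from Lemma \ref{lem:stab}, and extend $V$ and $U$ by zero. Let $\beta>0$ be small, and let $\ell'\in[\beta r,2\beta r]$ be a multiple of $\ell$. Let $Z$ be the function equal on each $\ell'$-block to the common mean of $V$ and $U$.

The function $f=V-Z$ has mean zero on $\ell'$-blocks. So \eqref{eq:heat} gives $\|p_\tau*f\|_\infty\le CAr^{-2}\ell'\tau^{-1/2}$. By the Markov property, for $t\le Tr^2$,
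\[
\mathbf E_x\Big(\int_0^tf(X_\tau)\,d\tau\Big)^2\le2t\|f\|_\infty\int_0^t\|p_\tau*f\|_\infty\,d\tau\le CA^2T^{3/2}\beta .
\]
The same bound holds for $U-Z$ along the Brownian motion $X^\cc$.

Start $X$ and $X^\cc$ in the same cell. For large $r$, Donsker's theorem gives a coupling in which $\sup_{t\le Tr^2}|X_t-X^\cc_t|\le\beta^2r$ outside an event of probability $\beta$. (In the continuous setting take $X=X^\cc$.) When the paths are this close, $Z(X_\tau)=Z(X^\cc_\tau)$ unless $X^\cc_\tau$ is within $\beta^2r$ of a face of an $\ell'$-block. That has probability at most $C(\beta+\beta^2r\tau^{-1/2})$. Altogether,
\[
\mathbf E\Big|\int_0^tV(X_\tau)\,d\tau-\int_0^tU(X^\cc_\tau)\,d\tau\Big|\le C(A,T)\sqrt\beta\qquad(t\le Tr^2).
\]
If $\beta^2<\gamma$ and the paths are close, then one of them stays in $D'$ as long as the other stays in $D$. So for small $\beta$ the hypothesis of Lemma \ref{lem:stab} holds in both directions.
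\end{proof}

\subsection{The variational problem}

If $(B_a,U)$ is a profile and $c\ge1$, then $U\le c^2U(c\,\cdot)$ on $B_{a/c}$. By \eqref{eq:scale},
\begin{equation}\label{eq:shrink}
\xi^\cc(B_{a/c},U)\le c^2\xi^\cc(B_a,U).
\end{equation}
Any potential can be turned into a profile, and the region where it is very high can be discarded.

\begin{lemma}\label{lem:sym}
For every $\eps\in(0,1)$ there are $M,R\ge1$ with the following property. Let $D$ be bounded and open, let $U\ge0$ be bounded, and suppose $\xi^\cc(D,U)\le r^{-2}$ for some $r>0$. Then there is a profile $(B_a,U')$ with
\[
r/2\le a\le Rr,\qquad \eps r^{-2}\le U'\le Mr^{-2},\qquad \xi^\cc(B_a,U')\le(1+2\eps)r^{-2},
\]
such that for every nonincreasing $\Phi\ge0$,
\[
\int_{B_a}\Phi(U')\le\int_{D\cap\{U<Mr^{-2}\}}\Phi(U+\eps r^{-2}).
\]
\end{lemma}

\begin{proof}
By scaling let $r=1$. Put $M_0=M-1$ and $g=(M_0-U)_+1_D$. Let $g^*$ be the symmetric decreasing rearrangement of $g$, and write $\{g^*>0\}=B_{a_0}$ and $U_*=M_0-g^*$. We have
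\[
v^\cc_{D,U}(t,x)\le e^{-M_0t}\sum_{m\ge0}\ \int_{0<t_1<\dots<t_m<t}\int\prod_{i=1}^mp_{t_i-t_{i-1}}(x_i-x_{i-1})\,g(x_i)\,dx_i\,dt_i ,
\]
where $t_0=0$ and $x_0=x$. The Brascamp--Lieb--Luttinger inequality \cite{BLL} says that an integral of the form $\int\prod_if_i(\sum_ja_{ij}x_j)\,dx$, with $f_i\ge0$ vanishing at infinity and $a_{ij}\in\R$, does not decrease when each $f_i$ is replaced by $f_i^*$. Applying it to each term gives $v^\cc_{D,U}(t,x)\le v^\cc_{\R^d,U_*}(t,0)$.

Let $b=\eps/10$ and $a_1=\min(a_0+b,R)$, and take $T,\eta$ from Lemma \ref{lem:stab} with parameter $b$. A path from $0$ that leaves $B_{a_0+b}$ must first reach the sphere of radius $a_0+b/2$ and then travel a distance $b/2$ through the region where $U_*=M_0$. So for $t\le T$,
\[
v^\cc_{\R^d,U_*}(t,0)\le v^\cc_{B_{a_1},U_*}(t,0)+\mathbf P_0(\tau_{B_R}\le T)+\mathbf E_0\exp(-M_0\tau_{B_{b/2}}).
\]
For large $R$ and $M$ the last two terms add up to less than $\eta$. Hence $\xi^\cc(B_{a_1},U_*)\le1+b$.

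Since this energy is at least $2d/a_1^2$, we have $a_1\ge1$. Put $a=a_1-b$, so that $1/2\le a\le a_0$. By \eqref{eq:shrink}, $\xi^\cc(B_a,U_*)\le(1+b)(1-b)^{-2}\le1+\eps$. Finally, $U_*$ on $B_{a_0}$ is equimeasurable with $U$ on $D\cap\{U<M_0\}$. Thus $U'=U_*+\eps$ has the stated properties.
\end{proof}

We recall some standard facts about $J$. It is convex and nonincreasing, it is positive exactly for $t<\E\om$, and the mean $\bar\om$ of $m$ independent copies of $\om$ obeys Chernoff's bound
\begin{equation}\label{eq:chernoff}
\P(\bar\om\le t)\le e^{-mJ(t)} .
\end{equation}
In particular $J\le I$. Let $\nu_0$ be the law of $\om$, and let $\Ent$ denote relative entropy. For each $t>0$ there is a law $\nu_t$ of mean at most $t$ with $\Ent(\nu_t|\nu_0)=J(t)$. Namely, take the exponential tilt of $\nu_0$ with mean $t$ if $t<\E\om$, and $\nu_0$ itself otherwise. With $h(q)=-q\log q-(1-q)\log(1-q)$, any two laws and any event $G$ satisfy
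\begin{equation}\label{eq:ent}
\Ent(\nu|\mu)\ge\nu(G)\log\frac1{\mu(G)}-h(\nu(G)).
\end{equation}

\begin{lemma}\label{lem:Xi}
\begin{itemize}
\item[(a)] Let $\eps\in(0,1)$. Every profile with $\xi^\cc(B_a,U)\le E$ satisfies
\[
\int_{B_a}\Phi(U)\ge c_\eps E^{-d/2}\,\Phi((1+\eps)E)
\]
for all nonincreasing $\Phi\ge0$. Conversely, the constant potential $t>0$ on a ball of volume $C_\eps t^{-d/2}$ has $\lambda^\cc=(1+\eps)t$.
\item[(b)] The function $\Xi$ is positive, finite and nonincreasing, and $\Xi(\infty)=0$. The function $\sigma^{2/d}\Xi(\sigma)$ is nondecreasing, so $\Xi$ is continuous. If $\P(\om=0)>0$, then $\sigma^{2/d}\Xi(\sigma)$ is bounded.
\item[(c)] $\cW(\sigma)<\E\om$ for all $\sigma>0$. If $\E\om<\infty$, then $\Lambda(0+)=\cW(0+)=\E\om$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By scaling let $E=1$, so that $a\ge1$. It suffices to show that $U\le1+\eps$ on $B_b$ for some $b=b(\eps)\in(0,1)$. If this fails, then $U\ge1+\eps$ on $B_a\setminus B_b$. Brownian motion spends expected time at most $Cb\sqrt T$ in $B_b$ up to time $T$. So
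\[
v^\cc_{B_a,U}(t,x)\le e^{-(1+\eps)t}+Cb\sqrt T\qquad(t\le T).
\]
For small $b$, Lemma \ref{lem:stab} then says that the constant potential $1+\eps$ on $\R^d$ has energy at most $1+\eps/2$, which is false. The converse statement follows from \eqref{eq:scale}.

(b) Positivity follows from (a) with $\Phi=J$, because $E^{-d/2}J(2E)\to\infty$ as $E\downarrow0$. Constant profiles and $J\le I$ give finiteness, the limit at infinity, and the bound in the case of an atom. For $c\ge1$, replacing $(B_a,U)$ by $(B_{a/c},c^2U(c\,\cdot))$ multiplies the energy by $c^2$ and the cost by at most $c^{-d}$. So $\Xi(c^{-d}\sigma)\le c^2\Xi(\sigma)$.

(c) We may assume $m=\E\om<\infty$. Take $U=m/2$ on a ball $B_b$ with $|B_b|J(m/2)\le\sigma$, and $U=m$ elsewhere. Then $u^\cc_{\R^d,U}(0)>1/m$, so $w^\cc(B_a,U)<m$ for large $a$. Next, the constant profile $m$ has cost zero, so $\Lambda\le m$. Finally, if $\cW(\sigma)<E$ and $(1+\eps)E<m$, then (a) gives $\sigma\ge c_\eps E^{-d/2}J((1+\eps)E)>0$. Hence $\cW(0+)\ge m$.
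\end{proof}

We also need Cram\'er's lower bound in a form that is uniform as $t\downarrow0$.

\begin{lemma}\label{lem:cramer}
Given $M,\delta,\zeta>0$, there is $m_0$ such that for all $m\ge m_0$, $\theta>0$ and $0<t\le M\theta$,
\[
\P(\bar\om\le t+\delta\theta)\ge\exp\big(-m\,[(1+\zeta)J(t)+\zeta]\big).
\]
\end{lemma}

\begin{proof}
For large $K$ let $q=\nu_t([0,K\theta])$, so that $q\ge1-M/K$. Let $\nu$ be $\nu_t$ conditioned on $[0,K\theta]$. Its mean is at most $t$. Splitting the entropy of $\nu_t$ over $[0,K\theta]$ and its complement gives $q\Ent(\nu|\nu_0)\le J(t)+h(q)$.

By Chebyshev's inequality, the event $G=\{\bar\om\le t+\delta\theta\}$ has $\nu^{\otimes m}(G)\ge1-K^2/(m\delta^2)$. So \eqref{eq:ent} yields
\[
\log\frac1{\P(G)}\le\frac{m\,(J(t)+h(q))/q+\log2}{1-K^2/(m\delta^2)} .
\]
Choose first $K$ and then $m_0$ large.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}

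Fix $\sigma_0>0$. By Lemma \ref{lem:Xi}(c) we can fix $\eps\in(0,1/10)$ so small that
\begin{equation}\label{eq:eps}
(1+3\eps)^3\,\cW(\sigma_0)<\E\om .
\end{equation}
Call a pair $(k,s)$ \emph{admissible} if $k^{d/2}s\ge\sigma_0$, and write
\[
E=\Xi_k(s):=k\,\Xi(k^{d/2}s),\qquad r=E^{-1/2}.
\]
By \eqref{eq:scale}, $\Xi_k(s)$ is the infimum of $\xi^\cc$ over the profiles whose \emph{$k$-cost} $\int J(U/k)$ is at most $s$. By Lemma \ref{lem:Xi}(b),
\begin{equation}\label{eq:reg}
c^{-2/d}\,\Xi_k(s)\le\Xi_k(cs)\le\Xi_k(s)\quad(c\ge1),\qquad r^d\le C_0s ,
\end{equation}
where $C_0=\sigma_0^{-1}\Xi(\sigma_0)^{-d/2}$. In particular, $s$ is large when $r$ is large.

Below, ``for large $r$'' means for all admissible pairs with $r\ge r_0$. The threshold $r_0$ depends only on $d$, the law of $\om$, $\sigma_0$, $\eps$ and $R$.

The theorem rests on the following estimate for a single well. We first deduce the theorem from it, and then prove it.

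\begin{lemma}\label{lem:well}
\begin{itemize}
\item[(a)] Let $R\ge1$. For large $r$, every open set $D$ of diameter at most $Rr$ satisfies
\[
\P\big(\xi(D,kV_\om)\le(1-\eps)E\big)\le e^{-s}.
\]
\item[(b)] Let $R$ be sufficiently large. For large $r$ there is an event $G$, depending only on cells contained in $B_{6Rr}$, with $\P(G)\ge e^{-(1+2\eps)s}$, on which
\[
\xi(B_{Rr},kV_\om)\le(1+\eps)E .
\]
If $\xi=w$, then on $G$ the shell $S=\{2Rr<|x|<5Rr\}$ also satisfies
\[
w(S,kV_\om)\ge(1+3\eps)E .
\]
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $\mathcal N_\lambda(t)$ be the number of eigenvalues of $H$ that are at most $t$. Let $\mathcal N_w(t)$ be the number of cells on which $\sup u\ge1/t$. In both cases, $\xi_n\le t$ implies $\mathcal N_\xi(t)\ge n$.

\medskip\noindent\textbf{1. There are not too many low levels.}
We show that almost surely there is a finite random $r_1$ such that
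\begin{equation}\label{eq:upper}
\mathcal N_\xi\big((1-\eps)E\big)\le L^de^{-(1-\eps)s}
\end{equation}
for all $L$ and all admissible $(k,s)$ with $s\in\N$ and $r\ge r_1$.

Put $\delta=\eps/4$ and $m=\lceil r\rceil$, and let $R$ be large depending on $\delta$. Define
\[
\cB(k,m)=\begin{cases}\{\lambda(B_{Rm},kV_\om)\le(1-\delta)m^{-2}\},&\xi=\lambda,\\[2pt]
\{\sup_{\Box_0}u_{\R^d,kV_\om}>m^2/(1-2\delta)\},&\xi=w.\end{cases}
\]
We claim that $\P(\cB(k,m))\le2e^{-s}$ for large $r$. For $\xi=\lambda$ this is Lemma \ref{lem:well}(a), with $\delta$ in place of $\eps$.

For $\xi=w$, put $s^{(0)}=s$, and for $i\ge1$ choose $s^{(i)}$ with $\Xi_k(s^{(i)})=4^{-i}E$. By \eqref{eq:reg}, $s^{(i)}\ge2^is$. Let $\rho_i=2^iRr$. By Lemma \ref{lem:well}(a), outside an event of probability $\sum_ie^{-2^is}\le2e^{-s}$ we have
\[
w(B_{2\rho_i},kV_\om)>(1-\delta)4^{-i}E\qquad\text{for all }i\ge0 .
\]
For a bounded set $D$, put $z_i=4^{-i}E\sup_{B_{\rho_i}}u_{D,kV_\om}$. Lemma \ref{lem:loc} with $\rho=\rho_i/2$ gives
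\[
(1-\delta)z_i\le1+32dR^{-2}z_{i+1}\le1+\delta z_{i+1}.
\]
The sequence $(z_i)$ is bounded, so $\sup_iz_i\le1/(1-2\delta)$. Letting $D\uparrow\R^d$ proves the claim.

Next we check that for large $r$,
\begin{equation}\label{eq:count}
\mathcal N_\xi\big((1-\eps)E\big)\le C(Rm)^d\,\#\{j:\ |j|_\infty\le L+Rm,\ \cB(k,m)+j\text{ occurs}\},
\end{equation}
where $\cB+j$ is the translate of the event $\cB$ by $j\in\Z^d$. For $\xi=w$ this holds because $u\le u_{\R^d,kV_\om}$.

For $\xi=\lambda$, let $\phi_j(x)=(1-2|x-j|/(Rm))_+$ and $\chi_j=\phi_j/(\sum_i\phi_i^2)^{1/2}$. In both settings, the IMS localization formula for the quadratic form $q$ of $H$ gives
\[
q(f)\ge\sum_jq(\chi_jf)-C(Rm)^{-2}\|f\|_2^2,\qquad \sum_j\|\chi_jf\|_2^2=\|f\|_2^2 .
\]
Also $(1-\eps)E+C(Rm)^{-2}\le(1-\delta)m^{-2}$. By the min-max principle, the left side of \eqref{eq:count} is at most the total number of Dirichlet eigenvalues not exceeding $(1-\delta)m^{-2}$ on those balls $B(j,Rm)$ that meet $\Omega$. Such a ball contributes nothing unless $\cB(k,m)+j$ occurs. By comparison with $-\Delta$, it never contributes more than $C(Rm)^d$. This proves \eqref{eq:count}.

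Now fix integers $s$ and $m$, with $m$ large. Let $\cB_{s,m}$ be the union of the events $\cB(k,m)$ over all $k$ such that $(k,s)$ is admissible and $\lceil r\rceil=m$. These events are monotone in $k$, so $\P(\cB_{s,m})\le2e^{-s}$. Wiener's maximal ergodic inequality \cite{Wiener} states that for any event $\cB$ and $y>0$,
\[
\P\Big(\sup_{\rho\ge1}\ \rho^{-d}\,\#\{j:\ |j|_\infty\le\rho,\ \cB+j\text{ occurs}\}>y\Big)\le C\,\P(\cB)/y .
\]
Apply it to $\cB_{s,m}$ with $y=e^{-(1-\delta)s}$. The resulting bounds $Ce^{-\delta s}$ are summable over the pairs $(s,m)$, since $m^d\le Cs$ by \eqref{eq:reg}. By the Borel--Cantelli lemma, for all but finitely many pairs and for all $L$, the right side of \eqref{eq:count} is at most
\[
C(Rm)^d(L+Rm)^de^{-(1-\delta)s}\le L^de^{-(1-\eps)s}.
\]
This proves \eqref{eq:upper}.

\medskip\noindent\textbf{2. There are enough low levels.}
Let $k=k(L)$. We show that almost surely, for all large $L$,
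\begin{equation}\label{eq:lower}
\xi_n\le(1+\eps)E\qquad\text{whenever }n\le L^de^{-(1+3\eps)s},
\end{equation}
for every integer $s\le(1-4\eps)\log(L^d)$ such that $(k,s)$ is admissible and $r$ exceeds a finite random threshold.

Take $R$ as in Lemma \ref{lem:well}(b), with $16d/R^2<\eps$. Pack into $\Omega$ disjoint half-open cubes of side $\rho=2\lceil6Rr\rceil$ with integer vertices. Since $\rho^d\le Cs$, we can fit at least $(L/2\rho)^d$ of them. Call a cube \emph{good} if the translate of $G$ to its center occurs. The number of good cubes is binomial, and for large $r$ its mean is at least
\[
4L^de^{-(1+3\eps)s}\ge L^\eps .
\]
It falls below half its mean with probability at most $\exp(-L^\eps/8)$. This is summable over $s$ and $L$. So almost surely, for large $L$, there are at least $2L^de^{-(1+3\eps)s}$ good cubes for every $s$ considered. For $\xi=\lambda$, \eqref{eq:lower} now follows from the min-max principle.

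For $\xi=w$ we must produce distinct local minima. By \eqref{eq:reg}, $(1-\eps)\Xi_k(2s)\ge E/8$. So \eqref{eq:upper}, applied to $(k,2s)$, shows that at most $L^de^{-2(1-\eps)s}\le L^de^{-(1+3\eps)s}$ cells contain a point where $u\ge8r^2$. Hence there are at least $L^de^{-(1+3\eps)s}$ good cubes on which $u<8r^2$.

Take such a cube, and use its center as the origin. If $3Rr\le|y|\le4Rr$, then $B(y,Rr)\subset S$, and Lemma \ref{lem:loc} gives
\[
u(y)\le\frac{r^2}{1+3\eps}\Big(1+\frac{16d}{R^2}\Big)<\frac{r^2}{1+\eps}.
\]
On the other hand, $\sup_{B_{Rr}}u\ge r^2/(1+\eps)$. So the maximum of $u$ over $\overline{B_{4Rr}}$ is attained in $B_{3Rr}$. That point is a local minimum of $1/u$ with value at most $(1+\eps)E$. Different cubes give different cells, and \eqref{eq:lower} follows.

\medskip\noindent\textbf{3. Conclusion.}
Choose $\sigma_0<\frac12\liminf\sigma_N$. For $n\le N$ put
\[
s^-=\lfloor(1-4\eps)s_n\rfloor,\qquad s^+=\lceil(1+2\eps)s_n\rceil .
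\]
Since $s_n\ge s_N\to\infty$, the pairs $(k,s^\pm)$ are admissible for large $L$.

Their radii $r$ tend to infinity uniformly in $n$. Indeed, by Lemma \ref{lem:Xi}(b), $\Xi_k(s)\le k_0\Xi(k_0^{d/2}s)$ if $k\le k_0$, and $\Xi_k(s)\le Cs^{-2/d}$ for all $k$ if $\P(\om=0)>0$.

We have $L^de^{-(1-\eps)s^+}<n\le L^de^{-(1+3\eps)s^-}$. So \eqref{eq:upper} and \eqref{eq:lower} give
\[
(1-\eps)\,\Xi_k(s^+)<\xi_n\le(1+\eps)\,\Xi_k(s^-).
\]
By \eqref{eq:reg}, both sides are $(1+O(\eps))\,\Xi_k(s_n)$, and $\Xi_k(s_n)=k\Xi(\sigma_n)$. Let $\eps\downarrow0$ along a sequence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:well}]
We write $\bar\om_Q$ for the mean of $V_\om$ on an $\ell$-block $Q$. The block size $\ell$ is a large constant, fixed before $r$ is taken large. We repeatedly use that a nonnegative function which is constant on cells and has mean $t$ on $Q$ is at most $\ell^dt$ on $Q$.

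\medskip\noindent\textbf{1. Upper bound for the probability.}
Let $\delta=\eps/20$, and take $M$ from Lemma \ref{lem:sym} with parameter $2\delta$. Let $D'$ be the interior of the union of the $\ell$-blocks that meet the $r$-neighborhood of $D$. On each of these blocks put
\[
Y=Y_Q=\min\big(ME,\ \delta E\lfloor k\bar\om_Q/(\delta E)\rfloor\big).
\]
Multiplying $kV_\om$ by a constant on each block, we get a potential $V\le kV_\om$ with block means $Y_Q$. It is bounded by $\ell^dME$.

Suppose that $\xi(D,kV_\om)\le(1-\eps)E$. Then the same bound holds for $V$, and Lemma \ref{lem:avg} gives
\[
\xi^\cc(D',Y)\le E':=(1+\delta)(1-\eps)E,\qquad E/2\le E'\le E .
\]
Lemma \ref{lem:sym}, with $\Phi=J(\cdot/k)$, produces a profile of energy at most $(1+4\delta)E'\le(1-\eps/2)E$ and $k$-cost at most
\[
\Sigma(Y):=\ell^d\sum_{Q:\ Y_Q<ME}J\big((Y_Q+\delta E)/k\big).
\]
By \eqref{eq:reg}, $\Xi_k((1+\eps/4)s)>(1-\eps/2)E$. Therefore $\Sigma(Y)>(1+\eps/4)s$.

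If $Y_Q<ME$, then $k\bar\om_Q\le Y_Q+\delta E$. So by independence and \eqref{eq:chernoff}, each possible value $y$ of $Y$ has probability at most $e^{-\Sigma(y)}$. The number of possible values is at most
\[
(M/\delta+2)^{C(Rr/\ell)^d}.
\]
Since $r^d\le C_0s$, this is at most $e^{\eps s/4}$ once $\ell$ is large. A union bound proves (a).

\medskip\noindent\textbf{2. Construction of the well.}
Let $\delta>0$ be small depending on $\eps$. Take a profile of $k$-cost at most $s$ and energy at most $(1+\delta)E$, and apply Lemma \ref{lem:sym} with parameter $\delta$. We obtain a profile $(B_a,U)$ of $k$-cost at most $s$ with
\[
r/4\le a\le Rr,\qquad 0<U\le2ME,\qquad \xi^\cc(B_a,U)\le(1+\delta)(1+2\delta)E .
\]
Here $M$ depends only on $\delta$, and $R$ can be any sufficiently large constant. Let $\bar U_Q$ be the mean of $U$ on $Q$, and let
\[
G_1=\{k\bar\om_Q\le\bar U_Q+\delta E\text{ for all $\ell$-blocks }Q\subset B_a\}.
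\]
Apply Lemma \ref{lem:cramer} with $\theta=E/k$, and then Jensen's inequality for the convex function $J$. For $\zeta$ small and $\ell$ large,
\[
\P(G_1)\ge\exp\big(-(1+\zeta)s-\zeta|B_{Rr}|\big)\ge e^{-(1+\eps)s},
\]
where we used $r^d\le C_0s$ again.

Let $D'$ be the interior of the union of these blocks. On $G_1$, add a constant to $kV_\om$ on each block to get $V\ge kV_\om$ with the same block means as $U+\delta E$. Then $V\le\ell^d(2M+1)E$. For large $r$, the set $D'$ contains the $\delta r/20$-neighborhood of $D=B_{a/(1+\delta)}$. By \eqref{eq:shrink} and \eqref{eq:basic}, $\xi^\cc(D,U+\delta E)\le(1+C\delta)E$. So Lemma \ref{lem:avg} gives
\[
\xi(B_{Rr},kV_\om)\le\xi(D',V)\le(1+\eps)E .
\]
If $\xi=\lambda$, we take $G=G_1$.

\medskip\noindent\textbf{3. Construction of the wall.}
Let $\xi=w$. Let $G_2$ be the event that $\bar\om_Q\ge(1+3\eps)^3\cW(\sigma_0)$ for all $\ell$-blocks $Q\subset\{Rr<|x|<6Rr\}$. By \eqref{eq:eps} and the law of large numbers, each block satisfies this with probability at least $1/2$ when $\ell$ is large. Hence, for large $\ell$,
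\[
\P(G_2)\ge2^{-C(Rr/\ell)^d}\ge e^{-\eps s}.
\]
Moreover $G_2$ is independent of $G_1$.

Let $D'$ now be the interior of the union of these blocks. It contains the $r/2$-neighborhood of $S$. Since $E\le k\cW(\sigma_0)$, on $G_2$ there is $V\le kV_\om$, constant on cells, with all block means equal to the constant $U=(1+3\eps)^3E$. If $w(S,kV_\om)\le(1+3\eps)E$, then Lemma \ref{lem:avg} gives $w^\cc(D',U)\le(1+3\eps)^2E<U$. This contradicts \eqref{eq:basic}. So $G=G_1\cap G_2$ satisfies (b).
\end{proof}

\subsection{Regular tails: proof of Theorems \ref{thm:1} and \ref{thm:3}}

By Theorem \ref{thm:2}, it remains to study $\Lambda(\sigma)/\cW(\sigma)$ as $\sigma\to\infty$. For $0\le p<\infty$ define
\[
\kappa_\xi(p)=\inf\Big\{\int_{B_a}U^{-p}:\ (B_a,U)\text{ is a profile},\ U>0,\ \xi^\cc(B_a,U)\le1\Big\}.
\]
By Lemma \ref{lem:Xi}(a) and $w\le\lambda$, we have $0<\kappa_w\le\kappa_\lambda<\infty$. Set
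\begin{equation}\label{eq:Gamma}
\Gamma_d(p)=\big(\kappa_\lambda(p)/\kappa_w(p)\big)^{2/(d+2p)},\qquad\Gamma_d(\infty)=1 .
\end{equation}
By scaling, a positive profile of energy at most $E$ has $\int U^{-p}\ge\kappa_\xi(p)E^{-d/2-p}$. For $p=0$ only the volume counts, so
\[
\kappa_\lambda(0)=|B_1|\mu_d^{d/2},\qquad\kappa_w(0)=|B_1|(2d)^{d/2},\qquad\Gamma_d(0)=\frac{\mu_d}{2d}.
\]

\begin{lemma}\label{lem:limit}
Let $\sigma\to\infty$ along a sequence, and put $t=\cW(\sigma)$.
\begin{itemize}
\item[(a)] Suppose $0\le p<\infty$ and $J(ct)/J(t)\to c^{-p}$ for all $c>0$. Then
\[
\sigma\sim\kappa_\xi(p)\,\Xi(\sigma)^{-d/2}J(\Xi(\sigma))
\]
for both energies, and $\Lambda(\sigma)/\cW(\sigma)\to\Gamma_d(p)$.
\item[(b)] Suppose $\eps\in(0,1)$ and $J((1+3\eps)t)/J((1+2\eps)t)\to0$. Then eventually $\Lambda(\sigma)/\cW(\sigma)\le1+7\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $E=\Xi(\sigma)$. By \eqref{eq:Vogt}, $1\le E/t\le C$. Since $J$ is monotone, $J(cE)/J(E)\to c^{-p}$ uniformly for $c$ in compact subsets of $(0,\infty)$.

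By Lemma \ref{lem:sym}, there is a profile of cost at most $\sigma$ and energy at most $(1+C\eps)E$ with $\eps E\le U\le2ME$. Hence
\[
\sigma\ge(1-o(1))J(E)E^p\int U^{-p}\ge(1-O(\eps)-o(1))\,\kappa_\xi(p)E^{-d/2}J(E).
\]
Conversely, Lemma \ref{lem:sym} gives a profile with $\eps\le U\le M$, energy at most $1+2\eps$, and $\int U^{-p}\le\kappa_\xi(p)+\eps$. Rescale it as in \eqref{eq:scale} with $c^2=E/(1+3\eps)$. Its energy is now less than $E$, so its cost exceeds $\sigma$. That cost is at most $(1+O(\eps)+o(1))\kappa_\xi(p)E^{-d/2}J(E)$.

This proves the first assertion. Dividing its two versions gives $(\Lambda/\cW)^{d/2+p}\to\kappa_\lambda(p)/\kappa_w(p)$.

(b) Lemma \ref{lem:Xi}(a) gives $\sigma\ge c_\eps t^{-d/2}J((1+2\eps)t)$. Eventually this exceeds the cost of the constant profile $(1+3\eps)t$ in the same lemma. That profile has $\lambda^\cc=(1+\eps)(1+3\eps)t\le(1+7\eps)t$.
\end{proof}

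\begin{proof}[Proof of Theorems \ref{thm:1} and \ref{thm:3} and Corollary \ref{cor:atom}]\

\medskip\noindent\textbf{1. From $I$ to $J$.}
For $K>1$, Markov's inequality gives $\nu_t([0,Kt])\ge1-1/K$. So by \eqref{eq:ent},
\begin{equation}\label{eq:IJ}
(1-1/K)\,I(Kt)-h_K\le J(t)\le I(t),\qquad h_K:=\max_{q\ge1-1/K}h(q).
\end{equation}
Note that $h_K\le\log2$, that $h_K\to0$ as $K\to\infty$, and that $I(0+)>0$. Assume \eqref{eq:RV}.

If $p=0$, then letting $K\to\infty$ in \eqref{eq:IJ} gives $J(t)\sim I(t)$ as $t\downarrow0$.

If $p=\infty$, then $I(0+)=\infty$, and \eqref{eq:IJ} with $K=\sqrt c$ gives $J(ct)/J(t)\to0$ for every $c>1$.

If $0<p<\infty$, then for small $t$,
\[
I(x)\ge(1-\eps)I(t)\,(1+p-px/t)\qquad\text{for all }x\ge0 .
\]
For $x/t$ in a compact subset of $(0,\infty)$, this follows from \eqref{eq:RV} and the convexity of $c^{-p}$. For small $x/t$ it follows from the monotonicity of $I$, and for large $x/t$ the right side is negative. Thus $\int I\,d\nu_t\ge(1-\eps)I(t)$. Since $\P(I(\om)>y)\le e^{-y}$, we also have $\E e^{(1-\eps)I(\om)}\le1/\eps$. The Gibbs variational inequality now gives
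\[
J(t)=\Ent(\nu_t|\nu_0)\ge(1-\eps)\int I\,d\nu_t-\log\E e^{(1-\eps)I(\om)}\ge(1-\eps)^2I(t)-\log\frac1\eps .
\]
As $I(0+)=\infty$, again $J\sim I$.

In every case, Lemma \ref{lem:limit} shows that $\Lambda(\sigma)/\cW(\sigma)\to\Gamma_d(p)$. With Theorem \ref{thm:2}, this proves the convergence in Theorem \ref{thm:3}. The case $p=0$ is Theorem \ref{thm:1}. If $p_0>0$, then $J(0+)=\log(1/p_0)$, and the first assertion of Lemma \ref{lem:limit}(a) gives Corollary \ref{cor:atom}.

\medskip\noindent\textbf{2. Continuity of $\Gamma_d$.}
Apply Lemma \ref{lem:sym} to a nearly optimal profile for $\kappa_\xi(p)$. The new profile takes values in $[\eps,M]$, so
\[
\kappa_\xi(p')\le(1+2\eps)^{d/2+p'}\max(M,1/\eps)^{|p-p'|}\,\kappa_\xi(p).
\]
Since $M$ does not depend on $p$ or $p'$, the function $\kappa_\xi$ is continuous on $[0,\infty)$. By Lemma \ref{lem:Xi}(a),
\[
c_\eps(1+\eps)^{-p}\le\kappa_w(p)\le\kappa_\lambda(p)\le C_\eps(1+\eps)^{p}.
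\]
Hence $\Gamma_d(p)\to1$ as $p\to\infty$.

\medskip\noindent\textbf{3. A distribution without a limit.}
Let $t_m=1/m!$, and define the law of $\om$ by
\[
I=m!\quad\text{on }[t_{m+1},t_m),\ m\ge1,\qquad I=0\quad\text{on }[1,\infty).
\]
By Lemma \ref{lem:Xi}(b), $\cW$ takes every small positive value.

First choose $\sigma$ with $\cW(\sigma)=t:=\sqrt{t_mt_{m+1}}$. By \eqref{eq:IJ}, $J(ct)/m!\to1$ for every $c>0$. So along this sequence $\Lambda/\cW\to\mu_d/(2d)$, by Lemma \ref{lem:limit}(a).

Next choose $\sigma$ with $\cW(\sigma)=t:=t_m/(1+3\eps)$. By \eqref{eq:IJ},
\[
J((1+3\eps)t)\le(m-1)!,\qquad J((1+2\eps)t)\ge c_\eps\,m!-\log2 .
\]
So along this sequence $\Lambda/\cW\le1+7\eps$ eventually, by Lemma \ref{lem:limit}(b).

Every large $\sigma$ is within $o(1)$ of a number $\log(L^d)$. Theorem \ref{thm:2}, \eqref{eq:reg} and $\lambda_1\ge W_1$ now give \eqref{eq:osc}. The inequality $\mu_d/(2d)>1$ holds because the ground state $\psi$ of $B_1$ satisfies
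\[
\|\psi\|_\infty=\psi(0)=\mu_d\big((-\Delta)^{-1}\psi\big)(0)<\frac{\mu_d}{2d}\|\psi\|_\infty.\qedhere
\]
\end{proof}

\subsection{Weak disorder: proof of Theorem \ref{thm:4}}

\begin{proof}[Proof of Theorem \ref{thm:4}]
The case $\sigma>0$ follows from Theorem \ref{thm:2} with $N=1$. The last assertion follows from Lemma \ref{lem:Xi}(c).

Suppose that $k^{d/2}\log L\to0$. Fix $\sigma_0>0$ and put $s=\lceil\sigma_0k^{-d/2}\rceil$. The pair $(k,s)$ is admissible, $k^{d/2}s\to\sigma_0$, $r\to\infty$, and $s/\log L\to\infty$. So the right side of \eqref{eq:upper} is eventually less than $1$, and
\[
\liminf_{L\to\infty}W_1/k\ge(1-\eps)\cW(\sigma_0).
\]
Let $\eps\downarrow0$ and then $\sigma_0\downarrow0$. By Lemma \ref{lem:Xi}(c), $\liminf W_1/k\ge\E\om$ almost surely.

For the upper bound, use as a test function the normalized ground state $\psi$ of $-\Delta$ on $\Omega$. After rescaling $\Omega$ to unit size, the densities $\psi^2$ are uniformly bounded and uniformly approximable by step functions on a fixed grid. So the strong law of large numbers gives $\langle\psi,V_\om\psi\rangle\to\E\om$ almost surely. Hence
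\[
\lambda_1\le CL^{-2}+k(\E\om+o(1)).
\]
Since $kL^2\to\infty$ and $W_1\le\lambda_1$, both $\lambda_1/k$ and $W_1/k$ tend to $\E\om$.
\end{proof}

\end{document}
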